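\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\diam}[1]{\langle #1\rangle}
\newcommand{\ttt}{\mathsf{tt}}
\newcommand{\fff}{\mathsf{ff}}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\post}{\operatorname{post}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{On the Equational Theory of the Probabilistic $\mu$-Calculus}
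\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The probabilistic modal $\mu$-calculus pL$\mu$ is a fixed-point logic whose formulas assign values in $[0,1]$ to the states of probabilistic labeled transition systems. Its denotational and game semantics are known to agree on all models. We determine how to derive the identities that hold in all models, and how complex the set of these identities is. We give a cut-free infinitary proof system that is sound and complete for pL$\mu$, and we prove that equivalence of pL$\mu$ formulas is $\Pi^1_1$-complete, so that no finitary system can take its place. Soundness rests on a substitute for the finite model property: at an arbitrarily small loss of value, a model can be rebuilt so that a given least fixed point attains its value in fewer than $\omega^\omega$ iterations.
\end{abstract}

\maketitle

\section{Introduction}

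The modal $\mu$-calculus L$\mu$ \cite{Kozen83} is well understood as a logical theory. Satisfiable formulas have finite models, and equivalence of formulas is decidable. The valid formulas have been axiomatized in two ways: by Kozen \cite{Kozen88}, with an infinitary rule that reduces a least fixed point to its finite approximants (see also \cite{JKS}), and by Walukiewicz \cite{Wal}, who proved Kozen's finitary system complete.

Probabilistic labeled transition systems (PLTS's) \cite{Segala} combine non-deterministic and random choice. The probabilistic modal $\mu$-calculus pL$\mu$ \cite{HK,MM97,AM} keeps the syntax of L$\mu$ and reads it over PLTS's, with truth values in $[0,1]$. Conjunction is minimum, disjunction is maximum, and the modalities optimize an expected value. McIver and Morgan \cite{MM07} showed for finite models, and Mio \cite{Mio} for arbitrary ones, that the value of a formula is the value of a stochastic parity game. With the semantics settled, the next questions are which identities hold in all models and how they can be proved.

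Questions of this kind have guided later work on real-valued probabilistic logics; see the programme set out in \cite{FMM}. They have been answered for logics without fixed points. Riesz modal logic has a complete axiomatization \cite{FMM} and a cut-free calculus \cite{LM}, and non-expansive modal logics have satisfiability procedures \cite{GSW}. In the presence of fixed points, the positive results concern two-valued logics that compare one-step probabilities with thresholds \cite{CK16,LMX,HS}. On the negative side, Chodil and Ku\v{c}era \cite{ChK} proved that validity for PCTL is $\Pi^1_1$-hard. They store counters in exact probabilities. This does not apply to pL$\mu$, which cannot express PCTL \cite{MS}, and in which a counterexample to an identity always has some slack. Probabilistic automata \cite{Paz,BBG} lead one to expect that pL$\mu$ is undecidable, but their emptiness problems lie low in the arithmetical hierarchy \cite{CSV}. From above, quantifying over countable models and over the well-orders that certify their least fixed points gives only the bound $\Pi^1_2$.

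In this paper we close the gap. We give a sound and complete proof system for pL$\mu$ in which every rule has a countable, decidable set of premises, and we prove that equivalence of pL$\mu$ formulas is $\Pi^1_1$-complete. Kozen's rule is unsound for pL$\mu$ (Remark~\ref{rem:omega}). It becomes sound when its premises range over the approximants of index below $\omega^\omega$. We obtain this from a model construction: if $\mu X.F$ exceeds a threshold at some state, jointly with any finitely many other formulas, then the same holds in another model for an approximant of index below $\omega^{n+1}$, where $n$ is the number of subformulas of $F$.

Several ideas in the proofs come from elsewhere. The use of well-quasi-orders on ordinal annotations is Kozen's \cite{Kozen88}. Our induction on the number of live subformulas resembles the width arguments for B\"uchi automata \cite{Safra,KV}, and strict slack is used to bound least fixed points of non-expansive maps in \cite{BEKP}. For the lower bound we use Freivalds' comparison of two numbers by rare events \cite{Freivalds}, the simulation of a coin by simultaneous choices \cite{CDGH}, and a variational principle in the style of \cite{BP}. The obstacle that a model may replace any state by a mixture of states was identified in \cite{ChK}. Here it must be overcome without exact probabilities.

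The paper is organized as follows. Section~\ref{sec:back} fixes notation. Section~\ref{sec:logic} presents the logic and its approximants, and Section~\ref{sec:games} the games we need. Section~\ref{sec:system} defines the proof system and states the main theorem. Sections~\ref{sec:upper} and~\ref{sec:lower} prove its two parts.

\section{Background definitions and notation}\label{sec:back}

\begin{definition}[PLTS]
Fix a countably infinite set of labels. A \emph{PLTS} is a set $P$ of states, of any cardinality, with a relation $s\xrightarrow{a}d$ for each label $a$ between states $s$ and discrete probability distributions $d$ on $P$. The label $a$ is \emph{enabled} at $s$ if $s\xrightarrow{a}d$ for some $d$. For $f\colon P\to[0,1]$ we put
\[
(\diam a f)(s)=\sup_{s\xrightarrow{a}d}\sum_t d(t)f(t),\qquad
([a]f)(s)=\inf_{s\xrightarrow{a}d}\sum_t d(t)f(t),
\]
where $\sup\emptyset=0$ and $\inf\emptyset=1$.
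\end{definition}

A preorder is a \emph{well-quasi-order} (wqo) if every subset $D$ has a finite subset $D_0$ such that each element of $D$ lies above an element of $D_0$. Ordinals are wqo's. Finite products of wqo's are wqo's, and so are finite sequences over a wqo under embedding \cite{Higman}.

\begin{lemma}\label{lem:wqo}
For an ordinal $\Lambda$ and $d\in\N$, the down-closed subsets of $\Lambda^d$ are well-quasi-ordered by inclusion.
\end{lemma}
\begin{proof}
The complement of a down-closed set has finitely many minimal elements. So the set is a finite union of boxes $\prod_i[0,\alpha_i)$ with $\alpha_i\le\Lambda$. Apply Higman's theorem to the lists of their corners.
\end{proof}

We use two facts from recursion theory \cite{Rogers}. The least set of numbers closed under a decidable family of rules with countably many premises is $\Pi^1_1$. The set of programs for primitive recursive trees $\cT\subseteq\N^{<\omega}$ without an infinite branch is $\Pi^1_1$-complete under many-one reductions.

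\section{The Probabilistic Modal $\mu$-Calculus}\label{sec:logic}

The \emph{pL$\mu$ formulas} are generated by
\[
F,G::=X\mid \diam aF\mid [a]F\mid F\vee G\mid F\wedge G\mid \mu X.F\mid\nu X.F .
\]
The word \emph{formula} refers to a slightly larger language, which also has an \emph{approximant} $\mu^\alpha X.F$ for every ordinal $\alpha$ and every \emph{closed} formula $\mu X.F$. Bound variables are renamed freely. We write $\ttt=\nu X.X$ and $\fff=\mu X.X$.

\begin{definition}
Given a PLTS and an interpretation $\rho$ of the variables in $[0,1]^P$, the denotation $\sem F_\rho\in[0,1]^P$ is defined by reading $\vee,\wedge$ as pointwise maximum and minimum, $\diam a,[a]$ as above, and $\mu,\nu$ as least and greatest fixed points. Moreover
$\sem{\mu^\alpha X.F}=\sup_{\beta<\alpha}\sem F_{[\sem{\mu^\beta X.F}/X]}$.
We write $F\le G$, respectively $F\equiv G$, if $\sem F_\rho\le\sem G_\rho$, respectively $\sem F_\rho=\sem G_\rho$, in all PLTS's and for all $\rho$.
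\end{definition}

In a fixed PLTS, all approximants from some ordinal on equal their fixed points. Dualizing a closed pL$\mu$ formula $F$ gives a formula $\neg F$ with denotation $1-\sem F$. A free variable can be replaced by $\diam b\diam{b'}\ttt$, with new labels $b,b'$, since this formula can be given arbitrary values. It therefore suffices to study identities between closed formulas.

\begin{definition}
A \emph{claim} is an expression $G>r$, with $G$ closed and $r$ rational. A \emph{sequent} is a finite set of claims. A state $s$ \emph{satisfies} it if $\sem G(s)>r$ for each of its claims.
\end{definition}

\begin{lemma}\label{lem:truth}
Let a function $w_G\colon P\to[0,1]$ be given for each closed formula $G$, such that
\begin{gather*}
w_{G\wedge H}\le\min(w_G,w_H),\quad w_{G\vee H}\le\max(w_G,w_H),\quad w_{\diam aG}\le\diam aw_G,\quad w_{[a]G}\le[a]w_G,\\
w_{\nu X.G}\le w_{G[\nu X.G/X]},\qquad w_{\mu X.G}\le\sup_\alpha w_{\mu^\alpha X.G},\qquad w_{\mu^\alpha X.G}\le\sup_{\beta<\alpha}w_{G[\mu^\beta X.G/X]}.
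\end{gather*}
Then $w_G\le\sem G$ for all closed $G$.
\end{lemma}
\begin{proof}
For a substitution $\varsigma$ of closed formulas for variables, let $\rho_\varsigma(Y)=w_{\varsigma(Y)}$. We show $w_{G\varsigma}\le\sem G_{\rho_\varsigma}$ for all $\varsigma$, by induction on the possibly open formula $G$. Only binders need attention. Let $\phi(f)=\sem H_{\rho_\varsigma[f/X]}$. If $G=\nu X.H$, the hypothesis for $H$ gives $w_{G\varsigma}\le\phi(w_{G\varsigma})$, so $w_{G\varsigma}$ is below the greatest fixed point. If $G$ is $\mu X.H$ or an approximant of it, the hypothesis for $H$ and an induction on $\alpha$ show that $w_{\mu^\alpha X.H\varsigma}$ is below the $\alpha$-th iterate of $\phi$ from $0$.
\end{proof}

Let $\Gamma$ be a finite set of closed formulas. Erase its ordinals, and close the result under unfolding of fixed points and under immediate subformulas of $\vee,\wedge,\diam a,[a]$. This gives a finite set \cite{Kozen83}, whose members we call \emph{skeletons}. Let $\Cl(\Gamma)$ consist of all formulas obtained from a skeleton by putting ordinals on some of its closed $\mu$-subformulas. Then $\Cl(\Gamma)$ contains $\Gamma$. If it contains the formula on the left of an inequality of Lemma~\ref{lem:truth}, it contains those on the right.

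\begin{lemma}\label{lem:basis}
Let $D$ be a set of states of a PLTS and let $\eta=1/N$. There are a finite set $D_0\subseteq D$ and sequents $\Delta_t$, satisfied at $t$ for each $t\in D_0$, with the following property. For every $s\in D$ there is $t\in D_0$ such that every state $t'$ of any PLTS that satisfies $\Delta_t$ has $\sem G(t')\ge\sem G(s)-\eta$ for all $G\in\Cl(\Gamma)$.
\end{lemma}
\begin{proof}
Let $\Lambda$ be an ordinal at which all approximants stabilize in the given PLTS. For a skeleton $B$ with $d$ occurrences of closed $\mu$-subformulas and $\vec\alpha\in[0,\Lambda]^d$, let $B^{\vec\alpha}$ be the corresponding annotated formula. Its value is monotone in $\vec\alpha$. Each $G\in\Cl(\Gamma)$ equals some $B^{\vec\alpha}$ in the given PLTS and is at least that $B^{\vec\alpha}$ in every PLTS. So it suffices to treat the formulas $B^{\vec\alpha}$.

For $0\le i\le N$ the set $Z_{B,i}(s)=\{\vec\alpha:\sem{B^{\vec\alpha}}(s)\le i\eta\}$ is down-closed. Put $t\preceq s$ if $Z_{B,i}(t)\subseteq Z_{B,i}(s)$ for all $B,i$. This is a wqo by Lemma~\ref{lem:wqo}, which provides $D_0$. Let $\Delta_t$ consist of the claims $B^{\vec\alpha}>i\eta$ with $\vec\alpha$ minimal outside $Z_{B,i}(t)$. If $t\preceq s$ and $t'$ satisfies $\Delta_t$, then $\sem{B^{\vec\alpha}}(s)>i\eta$ implies $\sem{B^{\vec\alpha}}(t')>i\eta$.
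\end{proof}

\section{Stopped Stochastic Parity Games}\label{sec:games}

Let $F$ be a pL$\mu$ formula with distinct bound variables. Its game has \emph{positions} $(s,q)$, where $s$ is a state and $q$ a subformula. Player~1 chooses at $\vee$ and $\diam a$, and Player~2 at $\wedge$ and $[a]$. When a transition $s\xrightarrow{a}d$ is chosen, the next state is drawn from $d$. Binders and bound variables lead to the body of the binder. A position $(s,Y)$ with $Y$ free is terminal, with payoff $\rho(Y)(s)$. The payoff is $0$ if Player~1 is stuck and $1$ if Player~2 is stuck. An infinite play has payoff $1$ if the outermost variable seen infinitely often is bound by $\nu$, and $0$ otherwise. The \emph{value} of a position is the supremum over strategies of Player~1 of the infimum over strategies of Player~2 of the expected payoff.

\begin{theorem}[{\cite[Theorem 5.1]{Mio}}]\label{thm:mio}
In every PLTS, the value of $(s,F)$ is $\sem F_\rho(s)$.
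\end{theorem}

Now let $F$ be a formula with at most $X$ free. Let $Q$ be its set of subformulas, where we do not descend into approximants. Approximants are closed, so in the game we treat them as free variables interpreted by their denotations. Given $S\subseteq P\times Q$, $g\colon S\to[0,1]$ and $x\colon P\to[0,1]$, let
\[
V_{S,g}(x)\colon P\times Q\to[0,1]
\]
be the value function of the game in which $X$ is interpreted by $x$ and the positions in $S$ are made terminal with payoff $g$.

\begin{lemma}\label{lem:stop}
\textup{(a)} If $S\subseteq T$ and $h$ agrees with $V_{S,g}(x)$ on $T$, then $V_{T,h}(x)=V_{S,g}(x)$.

\textup{(b)} Suppose that two such games, possibly over different PLTS's, have the same moves at all positions reachable from a position $\pi$. If at each reachable terminal position the first payoff is at most the second plus $e\ge0$, then the same holds for the values at $\pi$.
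\end{lemma}
\begin{proof}
Part (b) is immediate. For (a), Player~1 can follow a nearly optimal strategy of the game stopped at $T$ and, on first entering $T$, switch to a nearly optimal strategy of the original game. Conversely, fix a strategy of Player~1 in the original game. Player~2 can follow a nearly best reply to it in the stopped game and, on entering $T$, switch to a nearly best reply to the rest of the strategy. Payoffs do not depend on finite prefixes, so the two inequalities follow.
\end{proof}

A \emph{guard} $\sigma$ for $F$ assigns to each $q\in Q$ a closed formula $G_q$ and a label $\theta_q$, the labels being distinct. In any PLTS it determines $S=\{(s,q):\theta_q\text{ is enabled at }s\}$ and $g(s,q)=\sem{G_q}(s)$.

\begin{lemma}\label{lem:guard}
There are formulas $q^\sigma$, for $q\in Q$, with at most $X$ free, such that in every PLTS $\sem{q^\sigma}_{[x/X]}(s)=V_{S,g}(x)(s,q)$.
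\end{lemma}
\begin{proof}
Working up from the leaves of $F$, replace each $q$ by $(\diam{\theta_q}\ttt\wedge G_q)\vee([\theta_q]\fff\wedge q)$, and regard the inserted closed formulas as free variables. At the inserted connectives, every move other than the intended one is dominated. So the game of the resulting formula $F^\sigma$ is in effect the stopped game, and Theorem~\ref{thm:mio} settles the case $q=F$.

In general, obtain $q^\sigma$ from the translation of $q$ by repeatedly substituting, for its free variables other than $X$, the translated fixed-point formulas that bind them. Stop the game at these variables, using Lemma~\ref{lem:stop}(a). Theorem~\ref{thm:mio} then gives the statement, by induction on the number of binders above $q$.
\end{proof}

\section{A proof system for pL$\mu$}\label{sec:system}

The system derives unsatisfiable sequents. All ordinals in it are below $\omega^\omega$, and a comma denotes union.

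\begin{definition}
The \emph{derivable} sequents form the least set closed under the following rules.
\begin{gather*}
\frac{}{\Gamma,\ G>r}\ (r\ge1)\qquad\quad
\frac{\Gamma,\ G>r'\quad\text{for all }r'>r}{\Gamma,\ G>r}\ (\mathrm{Arch})\qquad\quad
\frac{\Gamma,\ G[\nu X.G/X]>r}{\Gamma,\ \nu X.G>r}\ (\nu)\\[1.5ex]
\frac{\Gamma,\ G>r,\ H>r}{\Gamma,\ G\wedge H>r}\ (\wedge)\qquad\quad
\frac{\Gamma,\ G>r\qquad\Gamma,\ H>r}{\Gamma,\ G\vee H>r}\ (\vee)\\[1.5ex]
\frac{\Gamma,\ \mu^\alpha X.G>r\quad\text{for all }\alpha<\omega^\omega}{\Gamma,\ \mu X.G>r}\ (\mu)\qquad
\frac{\Gamma,\ G[\mu^\beta X.G/X]>r\quad\text{for all }\beta<\alpha}{\Gamma,\ \mu^\alpha X.G>r}\ (\mu^\alpha)\\[1.5ex]
\frac{G_0>t_0,\ \dots,\ G_m>t_m\quad\text{for all rational }t_i\in[-1,1]\text{ with }\sum_i\lambda_it_i\ge\sum_i\lambda_ir_i}{\Gamma,\ \diam aG_0>r_0,\ [a]G_1>r_1,\ \dots,\ [a]G_m>r_m}\ (\mathrm{Mod})
\end{gather*}
In $(\mu^\alpha)$ we require $r\ge0$. In (Mod) we require $r_0\ge0$, and $\lambda_0,\dots,\lambda_m$ are any non-negative rationals with sum $1$.
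\end{definition}

The soundness of $(\mu)$ is the content of the following result.

\begin{theorem}\label{thm:rank}
Let $\mu X.F$ be closed, and let $F$ have $n$ subformulas, counting approximants as atoms. If a sequent $\Gamma,\ \mu X.F>r$ is satisfiable, then so is $\Gamma,\ \mu^\alpha X.F>r$ for some $\alpha<\omega^{n+1}$.
\end{theorem}

We can now state the main theorem.

\begin{theorem}\label{thm:main}
\textup{(1)} A sequent with ordinals below $\omega^\omega$ is derivable if and only if it is unsatisfiable. Hence, for closed pL$\mu$ formulas, $F\le G$ if and only if the sequent $F>r,\ \neg G>1-r$ is derivable for every rational $r$.

\textup{(2)} Deciding $F\equiv G$ for pL$\mu$ formulas is $\Pi^1_1$-complete. Deciding whether a claim $F>r$ about a pL$\mu$ formula is satisfiable is $\Sigma^1_1$-complete.
\end{theorem}

Ordinals below $\omega^\omega$ have Cantor normal forms, so derivability is $\Pi^1_1$. The upper bounds in (2) therefore follow from (1).

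\section{Proof of Theorem \ref{thm:rank} and Theorem \ref{thm:main}(1)}\label{sec:upper}

\subsection{Building models}
Let $A$ be a finite set of labels and $\cL$ a family of subsets of $A$. An \emph{$\cL$-system} is a PLTS in which, at every state, the set of enabled labels from $A$ belongs to $\cL$. A sequent is \emph{$\cL$-satisfiable} if a state of an $\cL$-system satisfies it. For $A=\emptyset$ and $\cL=\{\emptyset\}$ this is ordinary satisfiability.

An \emph{expansion} of a non-modal claim is what a premise of the corresponding rule puts in its place, except that we now allow $\mu X.G>r$ to be expanded to $\mu^\alpha X.G>r$ for an arbitrary ordinal $\alpha$. For a sequent $\Delta$ put $w_G(\Delta)=\max(\{0\}\cup\{r:(G>r)\in\Delta\})$.

\begin{definition}
A class $\cC$ of sequents is \emph{$\cL$-consistent} if every $\Gamma\in\cC$ satisfies the following conditions.
\begin{enumerate}
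\item[(C1)] All thresholds in $\Gamma$ are below $1$.
\item[(C2)] Each non-modal claim of $\Gamma$ with threshold $r\ge0$ has an expansion whose union with $\Gamma$ is in $\cC$.
\item[(C3)] One can give $\Gamma$ finitely many transitions, to finitely supported rational distributions on $\cC$, so that its set of enabled labels from $A$ is in $\cL$, and $r\le(\diam aw_G)(\Gamma)$, respectively $r\le([a]w_G)(\Gamma)$, for each claim $\diam aG>r$, respectively $[a]G>r$, of $\Gamma$.
\end{enumerate}
\end{definition}

The $\cL$-satisfiable sequents form an $\cL$-consistent class. To see (C3), take a state satisfying $\Gamma$. Keep one transition for each enabled label in $A$, and one witness for each diamond claim with $r\ge0$. Replace each successor by a sequent true of it, with thresholds close to the actual values. Since the claims are strict, the distributions can be rounded.

\begin{lemma}\label{lem:exist}
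If $\cC$ is $\cL$-consistent and $\Gamma\in\cC$, then some state $s$ of an $\cL$-system has $\sem G(s)\ge r$ for all claims $G>r$ of $\Gamma$.
\end{lemma}
\begin{proof}
Given $\Delta\in\cC$, keep applying (C2) to claims not yet treated. We show that this terminates, in a sequent $\Delta^+\in\cC$. Thresholds do not change, so fix one, and suppose that each formula has at most one chosen expansion. By induction on $G$, for every closed substitution $\varsigma$, only finitely many formulas are reached from $G\varsigma$ before arriving at a formula $\varsigma(Y)$. For $G=\nu X.H$, apply the hypothesis to $H$: arriving at the value of $X$ means returning to $G\varsigma$. For $\mu X.H$ and its approximants, apply the hypothesis to $H$ inside an induction on the ordinal. This proves termination.

Take as states $\Gamma$ and the sequents reachable from it, where $\Delta$ has the transitions that (C3) gives to $\Delta^+$. The functions $\Delta\mapsto w_G(\Delta^+)$ satisfy the hypotheses of Lemma~\ref{lem:truth}.
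\end{proof}

The next lemma passes from a fixed point at the top of a claim to a fixed point at any depth.

\begin{lemma}\label{lem:trunc}
Let $\mu X.H$ be closed and let $\kappa$ be an ordinal. Suppose that whenever $\Gamma,\ \mu X.H>r$ is $\cL$-satisfiable, so is $\Gamma,\ \mu^\alpha X.H>r$ for some $\alpha<\kappa$. Then every $\cL$-satisfiable sequent remains so when $\mu X.H$ is replaced throughout by $\mu^\kappa X.H$.
\end{lemma}
\begin{proof}
Let $\Gamma^*$ be $\Gamma$ with $\mu^\kappa X.H$ replaced throughout by $\mu X.H$. This can only increase values. It commutes with substitution, because approximants are closed. Let $\cC$ be the class of all $\Gamma$ such that $\Gamma^*$ is $\cL$-satisfiable. It inherits (C1)--(C3) from the $\cL$-satisfiable sequents, except for (C2) at claims $\mu^\kappa X.H>r$, where we use the hypothesis and unfold once. Given an $\cL$-satisfiable sequent, raise its thresholds slightly and perform the replacement. The result lies in $\cC$, and Lemma~\ref{lem:exist} applies.
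\end{proof}

\subsection{Bounding the number of iterations}
Theorem~\ref{thm:rank} is the case $k=n$ of the following proposition, with new labels $\theta_q$, $A=\{\theta_q:q\in Q\}$ and $\cL=\{\emptyset\}$.

\begin{proposition}\label{prop:width}
Let $F$ have at most $X$ free, and let $\sigma$ be a guard for $F$ with labels in $A$. Suppose that each member of $\cL$ omits at most $k$ of the labels $\theta_q$. If $\Gamma,\ \mu X.F^\sigma>r$ is $\cL$-satisfiable, then so is $\Gamma,\ \mu^\gamma X.F^\sigma>r$ for some $\gamma<\omega^{k+1}$.
\end{proposition}

The idea is a dichotomy. At states where the $\alpha$-th iteration gains little, we pass to a smaller ordinal and graft on a better model. At the other states some subformula gains a fixed amount $\eta$. Stopping the game there leaves fewer live subformulas, and $1/\eta$ repetitions of the stopped game recover the value.

\begin{proof}
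We use induction on $k$, for all $A$, $\cL$ and $\sigma$. If $k=0$, the value of $F^\sigma$ does not depend on $X$, and $\gamma=1$ works. Let $k>0$ and $\kappa=\omega^k$.

In an $\cL$-system write $V=V_{S,g}$, $x^\alpha=\sem{\mu^\alpha X.F^\sigma}$ and $y^\alpha=V(x^\alpha)$. Both sequences increase with $\alpha$, and $x^\alpha=\sup_{\beta<\alpha}y^\beta(\cdot,F)$. The function $y^\alpha(\cdot,q)$ is the denotation of $Y^\alpha_q=q^\sigma[\mu^\alpha X.F^\sigma/X]$. We prove the following statement by induction on $\alpha$.
\begin{quote}
$(*_\alpha)$ For all $\Gamma$ and rationals $c_q$, if $\Gamma\cup\{Y^\alpha_q>c_q:q\in Q\}$ is $\cL$-satisfiable, then it remains so with $Y^\gamma_q$ in place of $Y^\alpha_q$, for some $\gamma<\omega^{k+1}$.
\end{quote}
This suffices, since $\sem{\mu X.F^\sigma}=y^\alpha(\cdot,F)$ for large $\alpha$, and $y^\gamma(\cdot,F)=x^{\gamma+1}$.

The case $\alpha=0$ is trivial. Let $\alpha>0$, and let a state $p$ of an $\cL$-system $M$, with state set $P$, satisfy the sequent. Choose $\eta=1/N\le1/2$ so that all its claims hold at $p$ with margin greater than $2\eta$. In $M$ put
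\[
u=\sup_{\beta<\alpha}y^\beta,\qquad D=\{s: y^\alpha(s,q)<u(s,q)+\eta\text{ for all }q\},\qquad U=P\setminus D .
\]

\step{Step 1: rebuilding the model.}
Let $\Cl$ be the closure of the formulas of $\Gamma$, the $Y^\alpha_q$, the $G_q$ and the approximants in $Q$. Apply Lemma~\ref{lem:basis} to $D$ and $\Cl$. For $t\in D_0$ there is $\beta<\alpha$ with $y^\beta(t,q)>y^\alpha(t,q)-\eta$ for all $q$. By $(*_\beta)$, some state $t'$ of another $\cL$-system satisfies $\Delta_t$ and has $y^{\gamma_0}(t',q)>y^\alpha(t,q)-\eta$ for all $q$, where $\gamma_0<\omega^{k+1}$. As $D_0$ is finite, one $\gamma_0$ serves for all $t$.

Form the disjoint union of $M$ and these systems. For each $s\in D$, take the $t\in D_0$ given by Lemma~\ref{lem:basis} and replace the outgoing transitions of $s$ by those of $t'$. Then $s$ and $t'$ agree on all closed formulas. The result $M'$ is an $\cL$-system in which no transition enters $U$ from outside. Denotations in $M'$ carry a prime. We have
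\begin{align}
\sem G'(s)&\ge\sem G(s)-2\eta&&(s\in P,\ G\in\Cl),\label{eq:1}\\
y'^{\gamma_0}(s,q)&\ge y^\alpha(s,q)-2\eta&&(s\in D,\ q\in Q).\label{eq:2}
\end{align}
Inequality \eqref{eq:2} holds because $t$ itself satisfies $\Delta_t$, so that $y^\alpha(t,q)\ge y^\alpha(s,q)-\eta$. Inequality \eqref{eq:1} holds on $D$ by the choice of $\Delta_t$. To extend it to $U$, apply Lemma~\ref{lem:truth} in $M'$. Outside $U$ take $w_G=\sem G'$. On $U$ take $w_G=\max(0,\sem G-2\eta)$ if $G\in\Cl$, and $w_G=0$ otherwise.

\step{Step 2: a game with fewer live positions.}
Let $T$ consist of all positions over states of $M'$ outside $U$, and of those $(s,q)$ with $s\in U$ that lie in $S$ or satisfy $y^\alpha(s,q)\ge u(s,q)+\eta$. The last condition fails on $S$, where $y^\alpha=u=g$, and it holds for some $q$ at each $s\in U$. So every state has at most $k-1$ positions outside $T$.

Take new labels $\theta'_q$, and use self-loops to enable $\theta'_q$ at $s$ exactly when $(s,q)\in T$. Then $M'$ is an $\cL'$-system, where $\cL'$ consists of the subsets of $A\cup\{\theta'_q:q\in Q\}$ that meet $A$ in a member of $\cL$, contain $\theta'_q$ whenever they contain $\theta_q$, and omit at most $k-1$ of the $\theta'_q$. Define closed formulas
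\[
W_0=\mu^{\gamma_0}X.F^\sigma,\qquad W_{j+1}=\mu X.F^{\sigma_j},
\]
where the guard $\sigma_j$ assigns to $q$ the label $\theta'_q$ and the formula $q^\sigma[W_j/X]$. Write $W_j$ also for the denotation in $M'$, and put $h_j=V'(W_j)$. Thus $W_{j+1}$ is the least fixed point of $x\mapsto V'_{T,h_j}(x)(\cdot,F)$.

\step{Step 3: $N$ repetitions recover the value.}
Let $d_j=\max(2\eta,1-j\eta)$. We show by induction on $j$ that
\begin{equation}\label{eq:3}
W_j\ge x'^{\gamma_0}\ \text{ outside }U,\qquad W_j\ge x^\alpha-d_j\ \text{ on }U .
\end{equation}
This is clear for $j=0$. Assume it for $j$. No transition enters $U$, so $h_j\ge y'^{\gamma_0}$ over the states outside $U$. At these states $(s,F)\in T$, hence $W_{j+1}=h_j(\cdot,F)\ge x'^{\gamma_0}$ there. Also $h_j\ge y^\alpha-2\eta$ on $D\times Q$, by \eqref{eq:2}.

Stop the games defining $y^\alpha$ and $h_j$ at $D\times Q$, using Lemma~\ref{lem:stop}(a). From positions over $U$ they have the same moves. In passing from the first to the second, the payoffs fall by at most $2\eta$ on $D\times Q$. By \eqref{eq:1} they fall by at most $2\eta$ on $S$ and at approximants, and by \eqref{eq:3} they fall by at most $d_j$ at $X$. Lemma~\ref{lem:stop}(b) gives
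\begin{equation}\label{eq:4}
h_j\ge y^\alpha-d_j\quad\text{on }P\times Q .
\end{equation}

It follows that $h_j\ge u-d_{j+1}$ at all positions of $T$ over $P$. Indeed, on $D\times Q$, and on $S$ over $U$, we have $h_j\ge y^\alpha-2\eta\ge u-2\eta$. At the remaining positions $h_j\ge y^\alpha-d_j\ge u+\eta-d_j$.

We now show that $x^\beta\le W_{j+1}+d_{j+1}$ on $U$ for all $\beta\le\alpha$, by induction on $\beta$. Suppose this holds for some $\beta<\alpha$. By Lemma~\ref{lem:stop}(a), $y^\beta$ is the value of the game in $M$ stopped at $T$, with payoff $y^\beta\le u$ there and with $X$ interpreted by $x^\beta$. Compare it with the game defining $V'_{T,h_j}(W_{j+1})$. From positions over $U$ the moves agree, and all payoffs fall by at most $d_{j+1}$. So $y^\beta(\cdot,F)\le W_{j+1}+d_{j+1}$ on $U$. Taking suprema completes the induction on $\beta$, and the case $\beta=\alpha$ gives \eqref{eq:3} for $j+1$.

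Since $d_N=2\eta$, inequalities \eqref{eq:1} and \eqref{eq:4} show that $p$, as a state of $M'$, satisfies
\begin{equation}\label{eq:5}
\Gamma\cup\{q^\sigma[W_N/X]>c_q:q\in Q\}.
\end{equation}

\step{Step 4: counting iterations.}
The proposition holds for $k-1$, for $\cL'$ and for every guard with labels $\theta'_q$. Hence Lemma~\ref{lem:trunc} allows us to replace the outer $\mu$ of $W_N,\dots,W_1$ by $\mu^\kappa$, one after the other, while keeping \eqref{eq:5} $\cL'$-satisfiable. Call the resulting formulas $\widetilde W_j$, with $\widetilde W_0=W_0$.

We claim that $\sem{\widetilde W_j}\le x^{\gamma_0+\kappa\cdot j}$ in every $\cL'$-system. In such a system the labels $\theta'_q$ determine a set $T\supseteq S$. Suppose $\sem{\widetilde W_j}\le x^\gamma$, so that $h=V(\sem{\widetilde W_j})\le y^\gamma$. Let $z^\beta$ be the $\beta$-th iterate of $x\mapsto V_{T,h}(x)(\cdot,F)$ from $0$. If $z^\beta\le x^{\gamma+\beta}$, then Lemma~\ref{lem:stop} gives
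\[
V_{T,h}(z^\beta)\le V_{T,y^{\gamma+\beta}}(x^{\gamma+\beta})=y^{\gamma+\beta}.
\]
By induction, $z^\beta\le x^{\gamma+\beta}$ for all $\beta$. Taking $\beta=\kappa$ proves the claim.

Every $\cL'$-system is an $\cL$-system. So $(*_\alpha)$ holds with $\gamma=\gamma_0+\omega^k\cdot N<\omega^{k+1}$.
\end{proof}

\subsection{Soundness and completeness}
For soundness we check that if the conclusion of a rule is satisfiable, then so is some premise. For $(\mu)$ this is Theorem~\ref{thm:rank}. For (Mod), since $r_0\ge0$, there is a transition under which the expectation of each $G_i$ exceeds $r_i$. Some successor $s$ then has $\sum_i\lambda_i\sem{G_i}(s)>\sum_i\lambda_ir_i$, and we choose each $t_i$ slightly below $\sem{G_i}(s)$. The other rules are immediate.

For completeness, let $\cC$ be the set of underivable sequents with ordinals below $\omega^\omega$, and let $A=\emptyset$. Conditions (C1) and (C2) follow from the rules. For (C3), consider $\Gamma\in\cC$, a claim $\diam aG_0>r_0$ of $\Gamma$ with $r_0\ge0$, and all claims $[a]G_i>r_i$ of $\Gamma$ with that label. By (Arch), we can add copies of these claims with thresholds $r_i'>r_i$ and remain in $\cC$. Let $K$ be the set of rational vectors $t\in[-1,1]^{m+1}$ for which $\{G_0>t_0,\dots,G_m>t_m\}\in\cC$.

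By (Mod), $\sup_{t\in K}\lambda\cdot t\ge\lambda\cdot r'$ for all rational probability vectors $\lambda$. As $K$ is bounded, this extends to all real probability vectors. Hence no hyperplane separates $K$ from the open orthant $\{t:t_i>r_i\text{ for all }i\}$, and some finite rational convex combination of points of $K$ lies in that orthant. Give $\Gamma$ an $a$-transition to the corresponding distribution on sequents. Doing this for each such diamond claim establishes (C3).

Finally, given $\Gamma\in\cC$, use (Arch) to add a copy of each claim with a larger threshold, and apply Lemma~\ref{lem:exist}. This shows that $\Gamma$ is satisfiable. The second sentence of Theorem~\ref{thm:main}(1) follows, since $\sem F(s)>\sem G(s)$ exactly when a rational lies strictly between them. \qed

\section{Proof of Theorem \ref{thm:main}(2)}\label{sec:lower}

Fix a primitive recursive tree $\cT$ containing the empty sequence. We construct a formula whose value can reach $1/2$ if $\cT$ has an infinite branch, and is bounded away from $1/2$ otherwise. The formula makes a model simulate a counter machine that asks for the entries of a branch. The model answers by perturbing a counter. The alternation of fixed points forces the $k$-th perturbation to have a bound that depends on $k$ alone.

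\subsection{Machines}
A \emph{configuration} is a vector $n\in\N^m$, with $m\ge4$, whose last entry is the control state. A \emph{machine} divides the configurations into \emph{ordinary}, \emph{guessing} and \emph{rejecting} ones. It has an initial configuration $n^0$ and two successor maps $\delta_1,\delta_2$, defined on ordinary configurations. The kind of $n$ and the vectors $\delta_j(n)-n$ depend only on the \emph{class} $(\min(n_i,h))_i$ of $n$, where the constant $h$ exceeds all control states and all entries of $n^0$. Guessing configurations have $n_1=0$. The configurations $\post(z)=(z,0,\dots,0,1)$ are ordinary.

\begin{lemma}\label{lem:machine}
From $\cT$ one can compute a machine with guessing configurations $g(R,\tau)$, for $R\in\N$ and $\tau\in\cT$, as follows. The second entry $z(R,\tau)$ of $g(R,\tau)$ exceeds $R$, and its third entry is the length of $\tau$. Moreover:
\begin{enumerate}
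\item[(a)] The non-ordinary configurations reachable from $n^0$ by $\delta_1,\delta_2$ are exactly the $g(R,\emptyset)$.
\item[(b)] For an integer $y$ with $|y|\le R$, the computation from $\post(z(R,\tau)+y)$ is deterministic. If $|y|=R$, it runs forever. If $|y|<R$, it ends in $g(R,\tau^\frown|y|)$ when $\tau^\frown|y|\in\cT$, and in a rejecting configuration otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
Code $(R,\tau)$ by a number $i>R$ and put $z(R,\tau)=i^2$. For $|y|<i$, the square nearest to $i^2+y$ is $i^2$. So $R$, $\tau$ and $y$ can be recovered from $i^2+y$, and counter machines compute all recursive functions \cite{Minsky}. Branching is used only in an initial loop that chooses $R$.
\end{proof}

\subsection{Tests}
We use the labels $0,1,2$ and auxiliary labels $b_{l,i}$, where $l\in\{1,\dots,m,\#\}$ is a \emph{letter} and $i\in\mathbb Z_N$. The number $N$ is chosen below. A state \emph{shows} $(l,i)$ if $b_{l,i}$ is the only auxiliary label enabled at it. A Boolean-valued formula $B_{l,i}$ expresses this.

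In a PLTS, fix one $j$-transition at each state where $j\in\{0,1,2\}$ is enabled. A \emph{$j$-round} from $s$ follows these $j$-transitions at random until it enters a state showing $\#$. It \emph{fails} if it gets stuck, enters a state that shows nothing, or never ends. Otherwise it \emph{announces} the configuration $n$ in which $n_l$ is the number of entered states that show $l$. We write $\E_{s,j}$ and $\Prb_{s,j}$ for expectation and probability, with failed rounds contributing $0$. For two consecutive rounds, we write $n,n'$ for the announcements and $s',s''$ for the end states.

A \emph{test} is a finite probabilistic automaton with rational probabilities. It reads the letters of one or two rounds with prescribed labels, and then returns an \emph{outcome} among $\fff,\ttt,W,X,Z$. We let $N$ be a common denominator for the finitely many tests used below.

Consider a graph whose vertices carry letters and have at most one $j$-successor for each $j$. Its \emph{randomization} is the PLTS with a copy $(s,i)$ of each vertex $s$ for each $i\in\mathbb Z_N$. This copy shows the letter of $s$ and the number $i$. Its $j$-transition leads to the uniform distribution on the copies of the $j$-successor of $s$.

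\begin{lemma}\label{lem:test}
For each test one can compute a pL$\mu$ formula with free variables among $W,X,Z$ whose value, at any state of any PLTS, is at most the expected value of the outcome, evaluated at the end of the last round. Equality holds in a randomization, provided that the variables take the same value on all copies of a vertex.
\end{lemma}
\begin{proof}
Let the automaton move from $q$, on the letter $l$, to $t(q,l,i)$ for a uniformly random $i\in\mathbb Z_N$. If $q$ is a state reading a $j$-round, form the equation
\[
X_q=\bigwedge_{k\in\mathbb Z_N}\big(\diam jH_{q,k}\wedge[j]H_{q,k}\big),\qquad\text{where }H_{q,k}=\bigvee_{l,i}\big(B_{l,i}\wedge X_{t(q,l,i+k)}\big).
\]
For a final state $q$, let $X_q$ be its outcome. The least solution is definable by nested $\mu$'s.

A minimum over $k$ is at most the average over $k$. So the right-hand side is at most the expectation of $\frac1N\sum_iX_{t(q,l,i)}$ under the fixed $j$-transition, where $l$ is the letter shown by the successor and successors that show nothing contribute $0$. The least solution of this linear system is the expected outcome. In a randomization, the two right-hand sides agree on functions that do not distinguish copies.
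\end{proof}

We identify tests with their formulas. A test can keep track of the classes of $n$ and $n'$, and it can toss a fixed number of coins for each letter. So it can give an outcome any probability that is a finite sum of terms $\chi\cdot2^{-(e\cdot n+e'\cdot n')}$, where $e,e'\in\N^m$ and the small rational $\chi\ge0$ depends only on the classes.

\subsection{The formula}
Put $\ell_1(n)=n_1$, and $\ell_i(n)=n_1+3n_i$ for $2\le i\le m$. Let $c>0$ be a rational small enough for the tests below to exist. In their description, $j$ ranges over $\{0,1,2\}$ and $j'$ over $\{1,2\}$. All probability not mentioned goes to the outcome $W$.
\begin{enumerate}
\item[(T1)] Read a $j$-round. Return $\fff$ if $n$ is rejecting, or if $j=0$ and $n\ne n^0$.
\item[(T2)] Read a $j$-round and a $1$-round. Return $\fff$ if $n$ is guessing and $n'$ is not of the form $\post(z)$.
\item[(T3)] For each $i\le m$: read a $j$-round and a $j'$-round. If $n$ is ordinary, put $a=2^{-\ell_i(n)}$ and $b=a\cdot2^{-\ell_i(n'-\delta_{j'}(n))}$. Return $\fff$ with probability $c(a^2+b^2)$ and $\ttt$ with probability $2cab$.
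\item[(T4)] The disjunction of two tests.
\begin{enumerate}
\item[(i)] Read a $j$-round. Return $\fff$ with probability $2^{-n_3}$, and $Z$ otherwise.
\item[(ii)] Read a $j$-round and a $1$-round. If $n$ is guessing, put $a=4^{-n_2}$ and $b=4^{-n'_1}$. Return $X$ with probability $c(a^2+b^2)$ and $Z$ with probability $2cab$.
\end{enumerate}
\end{enumerate}
Let $\Theta(Z,X,W)$ be the conjunction of all instances of (T1)--(T4). Put
\[
\Phi=\nu Z.\mu X.\nu W.\Theta,\qquad\epsilon=2^{-12}/m,\qquad r_0=\tfrac12-\epsilon .
\]

\begin{proposition}\label{prop:yes}
If $\cT$ has an infinite branch, then $\sem\Phi\ge\frac12$ at some state of a randomization in which the $0$-round from that state succeeds.
\end{proposition}
\begin{proof}
Let $f$ be the branch. As both successors of the guessing configuration $g(R,f{\restriction}k)$, take $\post\big(z(R,f{\restriction}k)+\min(f(k),R)\big)$. By Lemma~\ref{lem:machine}, no rejecting configuration is then reachable from $n^0$, and all reachable guessing configurations have the form $g(R,f{\restriction}k)$.

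For each reachable $n$, create a \emph{main} vertex $s_n$ with letter $\#$. From $s_n$, the label $0$ leads along a path announcing $n^0$ to $s_{n^0}$. A label $j'\in\{1,2\}$ leads along a path announcing the $j'$-th successor $n'$ of $n$ to $s_{n'}$. Randomize this graph. Outcomes are evaluated only at main states, so we identify a constant with the function that has this value at main states and is $0$ elsewhere.

Interpret $Z$ by $\frac12$, and let $\xi$ be the infimum of $\mu X.\nu W.\Theta$ over the main states. It suffices to show $\xi\ge\frac12$. Suppose that $\eta=\frac12-\xi>0$. Let $Y$ bound the finitely many $f(k)$ with $2^{-k}>\eta$. Put $\zeta=4^{-Y}\eta/2$ and $w=\xi+\zeta$. We check that $w\le\Theta(\frac12,\xi,w)$, which gives the contradiction $\xi\ge w$.

The tests (T1) and (T2) return $W$. In (T3) we have $a=b$, so $\fff$ and $\ttt$ are equally likely, and the value is at least $w$ because $w\le\frac12$. In (T4), if $n$ is not guessing, then (ii) has value $w$. Let $n$ be guessing with $n_3=k$. If $2^{-k}\le\eta$, then (i) has value at least $\frac12-\frac\eta2\ge w$. Otherwise $4^{-Y}a\le b\le a$, and (ii) has value
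\[
w+c\big(2ab(\eta-\zeta)-(a^2+b^2)\zeta\big)\ge w+ca^2(4^{-Y}\eta-2\zeta)=w.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:no}
If $\sem\Phi>r_0$ at some state of some PLTS, then $\cT$ has an infinite branch.
\end{proposition}

We prove this in four steps. Let $v=\sem\Phi$. Define $x^\alpha=\sup_{\beta<\alpha}w^\beta$, where $w^\beta$ is the greatest fixed point of $\Theta(v,x^\beta,\cdot)$. Then $w^\alpha\le v$, with equality for large $\alpha$.

\step{Step 1: choosing the states to look at.}

\begin{lemma}\label{lem:var}
There are ordinals $\alpha_k$ and positive reals $\lambda_k,\rho_k,\gamma_k$, for $k\in\N$, with $\sum_k\lambda_k<\infty$ and the following property. Put $w_k=w^{\alpha_k}$, $x_k=x^{\alpha_k}$, $u=v+\sum_k\lambda_kw_k$ and $\partial=\sup u-u$. If $\partial(s)<\rho_k$, then
\begin{equation}\label{eq:good}
v(s)>r_0,\qquad w_k(s)-x_k(s)\ge\gamma_k,\qquad v(s)-w_k(s)\le2^{-k-3}.
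\end{equation}
\end{lemma}
\begin{proof}
We construct the partial sums $u_k$ together with margins $e_k>0$, starting from $u_{-1}=v$ and $e_{-1}=\sup v-r_0$. At stage $k$, take $\lambda=\lambda_k=2^{-k-2}\min_{i<k}e_i$ and $\eta=2^{-k-3}$. Thus $\sum_{k>i}\lambda_k\le e_i/2$ for each $i$.

Let $\Sigma=\sup(u_{k-1}+\lambda v)$. Let $\alpha_k$ be the least ordinal for which $u_k=u_{k-1}+\lambda w^{\alpha_k}$ has supremum $\Sigma'>\Sigma-\lambda\eta$. Then
\[
u_{k-1}+\lambda x_k\le\Sigma-\lambda\eta .
\]
For $\alpha_k>0$ this follows from minimality. For $\alpha_k=0$ it holds because $x_k=0$ and $v>r_0>\eta$ wherever $u_{k-1}$ is close to its supremum. Put $e_k=(\Sigma'-\Sigma+\lambda\eta)/2$. At a state where $u_k>\Sigma'-e_k$, subtraction gives $\lambda(w_k-x_k)>e_k$ and $\lambda(v-w_k)<\lambda\eta$.

Finally, $\partial(s)<e_i/2$ implies $u_i(s)>\sup u_i-e_i$. So we can take $\gamma_k=e_k/\lambda_k$ and $\rho_k=\min(e_{-1},e_k)/2$.
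\end{proof}

From now on, $o(1)$ denotes a quantity that tends to $0$ as $\partial(s)\to0$. The rate may depend on a fixed index $k$ and on fixed configurations.

By (T1), each of the functions $f=v,w_0,w_1,\dots$ satisfies $f(s)\le\E_{s,j}f(s')$. So the same holds for $u$, which gives
\[
(\sup u)\cdot\Prb(\text{the round fails})+\E_{s,j}\,\partial(s')\le\partial(s).
\]
The same is true for two rounds. Hence, outside an event of probability $o(1)$, the rounds succeed and end in states that satisfy \eqref{eq:good} and have $\partial=o(1)$.

Suppose next that one summand $f$ of $u$, with weight $\lambda$, satisfies $f(s)\le\E[f(s^*)+\varphi]$, where $s^*$ is the end of one or two rounds. Adding the inequalities for the other summands gives $u(s)\le\sup u+\lambda\E\varphi$. Therefore
\begin{equation}\label{eq:max}
\E\varphi\ge-o(1).
\end{equation}

Apply this with $f=v$. For (T1) and (T2), $\varphi$ is $-v(s^*)$ on the event that $\fff$ is returned and $0$ elsewhere. So these events have probability $o(1)$. For (T3), $\varphi$ vanishes unless $n$ is ordinary. If $n$ is ordinary and $v(s'')>r_0$, then
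\[
\varphi/c\le2ab(1-r_0)-(a^2+b^2)r_0=4\epsilon ab-r_0(a-b)^2\le6\epsilon a^2-\tfrac14(a-b)^2,
\]
where we used $2ab\le3a^2+(a-b)^2$. Define
\[
\err_i(s,j,n^*)=\E_{s,j}\big[(1-2^{-\ell_i(n-n^*)})^2\big],\qquad\err=\textstyle\sum_i\err_i .
\]
Then \eqref{eq:max} yields
\begin{equation}\label{eq:frei}
\E_{s,j}\big[4^{-\ell_i(n)}\err_i(s',j',\delta_{j'}(n));\ n\text{ ordinary}\big]\le24\epsilon\,\E_{s,j}\big[4^{-\ell_i(n)}\big]+o(1).
\end{equation}

Call $n^*$ \emph{persistent} if, for some $j$, there are states $s$ with $\partial(s)$ arbitrarily small and $\err(s,j,n^*)\le\frac1{16}$. The forms $\ell_i$ are linearly independent, and $(1-2^{-t})^2\ge\frac14$ for integers $t\ne0$. Also $t^2\le2+2(1-t)^2$ for real $t$. So these states satisfy
\begin{equation}\label{eq:conc}
\Prb_{s,j}(n=n^*)\ge\tfrac34-o(1),\qquad\E_{s,j}\big[4^{-\ell_i(n-n^*)}\big]\le\tfrac{17}8 .
\end{equation}
By (T1), $n^0$ is persistent and no rejecting configuration is.

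\step{Step 2: ordinary moves.}

\begin{lemma}\label{lem:step}
Let $J$ be a finite set of ordinary configurations that differ only in their first entry. Suppose that, for some $j$ and $p>0$, there are states $s$ with $\partial(s)$ arbitrarily small such that $\Prb_{s,j}(n\in J)\ge p$ and
\[
\E_{s,j}[4^{-\ell_i(n)}]\le4\,\E_{s,j}[4^{-\ell_i(n)};\ n\in J]\quad\text{for all }i .
\]
Then for each $j'\in\{1,2\}$ there is $n\in J$ such that $\delta_{j'}(n)$ is persistent.
\end{lemma}
\begin{proof}
Restrict the law of $(n,s')$ to $n\in J$, weight it by $4^{-n_1}$, and normalize. Weighting by $4^{-\ell_i(n)}$ gives the same probability measure, for every $i$. The normalizing constants are bounded away from $0$. Under this measure, by \eqref{eq:frei}, the mean of $\err(s',j',\delta_{j'}(n))$ is at most $96m\epsilon+o(1)<\frac1{32}$, and the mean of $\partial(s')$ is $o(1)$. By Markov's inequality, some pair $(n,s')$ has error at most $\frac1{16}$ and $\partial(s')=o(1)$. Since $J$ is finite, one $n$ occurs for arbitrarily small $\partial(s')$.
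\end{proof}

By \eqref{eq:conc}, the lemma applies to $J=\{n^*\}$ when $n^*$ is ordinary and persistent. So both successors of such a configuration are persistent.

\step{Step 3: guesses.}

\begin{lemma}\label{lem:guess}
For each $k$ there is $K_k\in\N$ with the following property. If $n^*$ is a persistent guessing configuration with $n^*_3=k$, then $\delta_1(\post(n^*_2+y))$ is persistent for some $y$ with $|y|\le K_k$.
\end{lemma}
\begin{proof}
Take $s,j$ witnessing persistence, with $\partial(s)$ small. The number $w_k(s)$ is at most the value of one of the two tests in (T4), with $Z=v$, $X=x_k$ and $W=w_k$. If it is (i), then \eqref{eq:max} holds for $\varphi=(v-w_k)(s')-2^{-n_3}v(s')$. But \eqref{eq:good} and \eqref{eq:conc} give $\E\varphi\le2^{-k-3}-\frac34r_02^{-k}+o(1)$, a contradiction. So it is (ii).

For the rest of the proof, expectations over the two rounds are restricted to the event that $n$ is guessing. By \eqref{eq:max} and \eqref{eq:good},
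\[
\gamma_k\,\E[a^2+b^2]\le\E[ab]+o(1).
\]
Put $y=n'_1-n^*_2$, $A=2^{-(n_2-n^*_2)}$ and $B=2^{-y}$, so that $a$ and $b$ are the same constant multiple of $A^2$ and $B^2$. Guessing configurations have first entry $0$, hence $A^6=4^{-\ell_2(n-n^*)}$. So \eqref{eq:conc} gives $\E A^6\le3$ and $\frac12\le\E A^4\le3$. With $C=2/\gamma_k$ and $\partial(s)$ small, we obtain
\[
\E[A^4+B^4]\le C\,\E[A^2B^2].
\]
Thus $\E[A^2B^2]\ge1/(2C)$, and the Cauchy--Schwarz inequality gives $\E B^4\le3C^2$. H\"older's inequality $(\E[A^2B^2])^3\le\E A^6\cdot\E B^2\cdot\E B^4$ now gives $\E B^2\ge\beta$, where $\beta=1/(72C^5)$.

Choose $K=K_k$ with $4^{-K}(1+3C^2)\le\beta/8$. This depends on $k$ but not on $n^*$. If $|y|>K$, then $B^2\le4^{-K}(1+B^4)$. Hence
\[
\E[B^2;\ |y|\le K]-\E[B^2;\ |y|>K]\ge3\beta/4 .
\]
Condition on the first round. The variable $B$ is bounded by $2^{n_2^*}$, so events of probability $o(1)$ are negligible. Using (T2) and Markov's inequality, we find states $s'$ with $\partial(s')=o(1)$ such that a $1$-round from $s'$ announces a configuration not of the form $\post(z)$ with probability $o(1)$, and
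\[
\E_{s',1}[B^2;\ |y|\le K]-\E_{s',1}[B^2;\ |y|>K]\ge\beta/2 .
\]
Let $J$ consist of the configurations $\post(n^*_2+y)$ with $|y|\le K$ and $n_2^*+y\ge0$. On configurations $\post(z)$, each $4^{-\ell_i}$ is a constant multiple of $B^2$. So, for small $\partial(s)$, the states $s'$ satisfy the hypothesis of Lemma~\ref{lem:step} with $j=1$ and $p=4^{-K}\beta/3$.
\end{proof}

\step{Step 4: finding a branch.}
By Step~2 and Lemma~\ref{lem:machine}(a), every $g(R,\emptyset)$ is persistent. Fix $L$, and take $R>K_0,\dots,K_{L-1}$. Suppose that $g(R,\tau)$ is persistent and $\tau$ has length $k<L$. By Lemma~\ref{lem:guess} and Step~2, for some $y$ with $|y|\le K_k<R$, all configurations after $\post(z(R,\tau)+y)$ in its computation are persistent. So this computation does not reject. By Lemma~\ref{lem:machine}(b), $\tau^\frown|y|\in\cT$ and $g(R,\tau^\frown|y|)$ is persistent.

Thus $\cT$ has nodes $\tau$ of every length with $\tau(k)\le K_k$ for all $k$. K\"onig's lemma gives an infinite branch. This proves Proposition~\ref{prop:no}. \qed

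\subsection{The reductions}
By Propositions~\ref{prop:yes} and~\ref{prop:no}, the claim $\Phi>r_0$ is satisfiable exactly when $\cT$ has an infinite branch. Let $\Psi$ be the test that reads a $0$-round and returns $\ttt$ with probability $1-r_0$, and $\fff$ otherwise. By Lemma~\ref{lem:test}, $\sem{\neg\Psi}\ge r_0$ everywhere, with equality at the state given by Proposition~\ref{prop:yes}. Hence $\Phi\wedge\neg\Psi\equiv\Phi$ exactly when $\cT$ has no infinite branch. This completes the proof of Theorem~\ref{thm:main}. \qed

\begin{remark}\label{rem:omega}
The rule $(\mu)$ is unsound if its premises are restricted to $\alpha<\omega$. Use a single counter. Let $G=\nu W.G'$, where the test $G'$ reads a $1$-round and returns $\fff$ with probability $2^{-n}$, and $W$ otherwise. Write ${\circ}F$ for $\diam1F\wedge[1]F$, let $B_\#$ say that the state shows $\#$, and let $e$ be a new label. Put
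\[
H=\mu X.\big(\diam e\ttt\wedge\nu Y.{\circ}(X\wedge Y)\big)\vee\big([e]\fff\wedge(B_\#\vee{\circ}X)\big).
\]
The sequent $G>0.9,\ \diam e\ttt>0,\ H>0.9$ holds at the start of a randomized path that announces $10,11,12,\dots$ and enables $e$ only at its start.

For finite $k$, the $k$-th approximant of $H$ is at most the probability $p_k$ of meeting $\#$ within $k$ steps. Suppose that it could replace $H$ in the sequent. By the subformula $\nu Y$, with probability above $0.8$ the run would be infinite and have $p_k\ge\frac12$ at all states after the first. Almost all such runs have a failed round or announce infinitely many numbers $n\le k+1$. This forces $\sem G\le0.2$ at the first state, a contradiction.
\end{remark}

\section{Conclusions and future work}

We have given a sound and complete infinitary proof system for pL$\mu$ over arbitrary PLTS's, and shown that the equational theory of the logic is $\Pi^1_1$-complete. In particular the theory has no complete finitary axiomatization, even from a hyperarithmetical set of axioms. The proof of Lemma~\ref{lem:exist} also shows that inequivalent formulas can always be separated in a countable, finitely branching PLTS with rational probabilities.

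Two questions remain open. First, we do not know whether $\omega^\omega$ is the least ordinal for which $(\mu)$ is sound; Remark~\ref{rem:omega} only excludes $\omega$. Second, the special identities $F\equiv\ttt$ form a $\Pi^1_1$ set by Theorem~\ref{thm:main}, but our reduction relies on the intermediate value $\frac12$ and does not determine their exact complexity.

\end{document}
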